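\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\trL}{\operatorname{tr}_{\Lambda}}
\newcommand{\strL}{\operatorname{str}_{\Lambda}}
\newcommand{\dimL}{\operatorname{dim}_{\Lambda}}
\newcommand{\indL}{\operatorname{ind}_{L^2,\Lambda}}
\newcommand{\EndL}{\operatorname{End}_{\Lambda}(E)}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Dc}{D_{\mathrm{cyl}}}
\newcommand{\AS}{\langle\widehat{A}(X)\operatorname{Ch}(E/S),C_{\Lambda}\rangle}

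\title{A short proof of the Atiyah Patodi Singer index formula\\ for measured foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a manifold with a cylindrical end, carrying an oriented even dimensional foliation of product type on the end and a holonomy invariant transverse measure $\Lambda$. We give a short proof of Antonini's formula for a leafwise Dirac operator,
$$\indL(D^+)=\AS+\tfrac12\big[\eta_{\Lambda}(D^{\mathcal F_\partial})-h^+_\Lambda+h^-_\Lambda\big],$$
with no assumption on the spectrum of the boundary operator $D^{\mathcal F_\partial}$. Adding the sign of this operator on the far part of the cylinder turns the extended solutions into an $L^2$ kernel. The new operator has an explicit parametrix. The trace of its remainder gives the finiteness of the dimensions, the existence of the eta invariant and the formula.
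\end{abstract}

\section{Introduction}

Let $D$ be a Dirac operator on a compact even dimensional manifold $X_0$, of product type near the boundary. Atiyah, Patodi and Singer \cite{APS} attach two indices to it. One comes from a spectral boundary condition. The other counts square integrable solutions on the manifold $X$ obtained by gluing a half infinite cylinder to $X_0$. Both are computed by a local integral and the eta invariant of the boundary operator, and they differ by the dimension of a space of limiting values of extended solutions.

For a foliation with a holonomy invariant transverse measure $\Lambda$, the leafwise solution spaces have real valued dimensions, and Connes \cite{Cos} proved the index theorem when the ambient manifold is closed. For foliations transverse to a boundary, Ramachandran \cite{Rama} treated the boundary value problem. The cylindrical problem was solved by Antonini \cite{Ant}, and it is his theorem that we prove again here.

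\begin{mainthm}
The $L^2$ kernels and the spaces of extended solutions of $D^\pm$ have finite $\Lambda$--dimension, and
$$\indL(D^+)=\AS+\tfrac12\big[\eta_{\Lambda}(D^{\mathcal F_\partial})-h^+_\Lambda+h^-_\Lambda\big].$$
Here $h^\pm_\Lambda=\dimL\Ext(D^\pm)-\dimL\Ker_{L^2}(D^\pm)$, while $C_\Lambda$ denotes the Ruelle--Sullivan current and $\eta_\Lambda$ Ramachandran's eta invariant.
\end{mainthm}

The difficulty is that the spectrum of $A=D^{\mathcal F_\partial}$ may be the whole line, so that no exponential weight makes $D$ Breuer--Fredholm. The proof in \cite{Ant} follows Vaillant's work on coverings \cite{Vai}. It opens a small spectral gap by a two parameter nonlocal perturbation, applies the heat equation method to the perturbed operator and then removes the parameters. Vaillant points out a second route, which starts from Ramachandran's theorem and compares dimensions.

We use instead the operator $T$ obtained by replacing $A$ with $A+u\sgn(A)$ far out on the cylinder. The number $u>0$ stays fixed, because the kernel of $T$ already has the dimensions that occur in the theorem. Moreover the heat operator of $T$ is never needed. We write down a parametrix for $T$, and by finite propagation speed the trace of its remainder does not see the perturbation. The result is an exact formula in the unperturbed operators $D$ and $A$, to which the local index theorem applies.

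The closest earlier argument is that of Hochs, Wang and Wang \cite{HWW}, continued in \cite{HW}. They glue an interior parametrix to the exact inverse on the cylinder and find the eta invariant in the trace of the remainders. They deal with proper group actions, and require that $A$ be invertible or that $0$ be isolated in its spectrum. Their computation is related to the $b$--calculus proofs of Melrose \cite{Me} and Piazza \cite{Pi}. Perturbing the operator on the end to encode a boundary condition is familiar from \cite{MP,Vai,Ant}, and the use of functions with compactly supported Fourier transform comes from \cite{CGT,Roe}. Our contribution is the particular perturbation and parametrix, which together dispense with the spectral gap and with heat kernel estimates for nonlocal operators.

In sections \ref{geom} and \ref{vn} we fix the notation, state the four standard results (A)--(D) that we quote, and prove two lemmas on traces. None of the quoted results involves a boundary condition or an eta invariant. In section \ref{dirac} we compute the kernel of $T$, and in section \ref{par} we construct its parametrix. Section \ref{eta} identifies the boundary term and section \ref{index} concludes the proof. In section \ref{comp} we compare with the earlier proofs.

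{\small\tableofcontents}

\section{Geometric setting}\label{geom}

The hypotheses and sign conventions are those of \cite{Ant}. The compact manifold $X_0$ has boundary $Y$ and a smooth oriented foliation $\mathcal F$ transverse to $Y$, with leaves of even dimension $n$. We are given a leafwise metric and a Hermitian leafwise Clifford module $E=E^+\oplus E^-$, graded by chirality, with a Clifford connection. All these data are products near $Y$, and are extended as products to $X=X_0\cup Z$, where $Z=Y\times[0,\infty)_r$. We put $r=0$ on $X_0$ and $X_k=\{r\le k\}$.

On $Z$ we have $E=F\oplus F$, and the leafwise Dirac operator is
\begin{equation}\label{product}
D=c\,\partial_r+\Omega A,\qquad D^\pm=\pm\partial_r+A,\qquad
c=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad \Omega=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation}
where $A=D^{\mathcal F_\partial}$ is the Dirac operator of the induced foliation $\mathcal F_\partial$ of $Y$. If $\gamma$ denotes the grading operator, then
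\begin{equation}\label{matrices}
c^*=-c,\qquad c^2=-1,\qquad \Omega^2=1,\qquad \Omega c=-c\,\Omega=\gamma .
\end{equation}
For a leaf $L$ of $X$, the set $\partial L=L\cap Y$ is a countable, possibly empty, union of leaves of $\mathcal F_\partial$, and $L\cap Z=\partial L\times[0,\infty)$. We write $\Dc$ for the operator \eqref{product} on $\partial L\times\R$, and $[S]$ for the Schwartz kernel of an operator $S$.

Since $X_0$ is compact, all these manifolds and bundles have bounded geometry, with bounds independent of the leaf. Throughout the paper \emph{bounded} means bounded uniformly in the leaf. We quote three results of analysis.

\begin{itemize}
\item[(A)] \emph{Self--adjointness and propagation speed} \cite{Ch}. Let $B$ be $D$, $A$, $\Dc$, or the operator $c\,\partial_r+\lambda\Omega$ on the line, with $\lambda\in\R$. Then $B$ is essentially self--adjoint on $C_c^\infty$, and $e^{i\tau B}$ enlarges supports by at most $|\tau|$. In particular $e^{i\tau D}s=e^{i\tau\Dc}s$ if $s$ is supported in $\{r>|\tau|\}$.

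\item[(B)] \emph{Elliptic estimates} \cite[\S2]{Roe}. For $B=D,A,\Dc$, the norm $\|(1+B^2)^{k/2}s\|$ is uniformly equivalent to the norm of the Sobolev space $H^k$. The space $H^{2n}$ embeds boundedly in the space of $C^1$ sections that are bounded together with their covariant derivative.

\item[(C)] \emph{The local index theorem} (\cite[Theorem 4.1]{BGV}, and \cite[\S2]{Roe} for the uniformity). As $t\downarrow0$,
$$\str[e^{-tD^2}](x,x)=\alpha(x)+O(t)$$
uniformly in $x\in X$, where $\alpha\cdot\mathrm{vol}$ is the degree $n$ part of the leafwise form $\widehat A(X)\operatorname{Ch}(E/S)$.
\end{itemize}

Finally $\Lambda$ is a holonomy invariant transverse measure. As usual it is finite on compact transversals, so that $C_\Lambda$ is defined. Integrating the leafwise volume against $\Lambda$ gives Radon measures $\mu$ on $X$ and $\mu_Y$ on $Y$, with $\mu=\mu_Y\times dr$ on $Z$. The product structure forces $\alpha=0$ on $Z$, and by definition
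$$\AS=\int_{X_0}\alpha\,d\mu .$$

\section{Von Neumann algebras, traces and the index}\label{vn}

Let $\EndL$ be the algebra of bounded measurable families of operators on the spaces $L^2(L;E)$, modulo equality $\Lambda$--almost everywhere. The last result we quote is the basic one of noncommutative integration.

\begin{itemize}
\item[(D)] \emph{The trace} \cite{Cos,MoSc}. The algebra $\EndL$ is a von Neumann algebra containing the bounded Borel functions of $D$. It has a faithful normal semifinite trace $\trL$. If $S$ has a measurable leafwise kernel, then
\begin{equation}\label{HS}
\trL(S^*S)=\int_X\int_{L_x}\big|[S](y,x)\big|^2\,dy\,d\mu(x),
\end{equation}
where $L_x$ is the leaf through $x$ and $|\cdot|$ is the fibrewise Hilbert--Schmidt norm. The same holds for $(Y,\mathcal F_\partial)$, with $A$ and $\mu_Y$.
\end{itemize}

The words \emph{Hilbert--Schmidt} and \emph{trace class} refer to $\trL$, and $\strL S=\trL(\gamma S)$. The dimension $\dimL W$ of a measurable field of closed subspaces is the trace of its projection $P_W$. For $S\in\EndL$, the polar decomposition of $SP_W$ gives
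\begin{equation}\label{rank}
\dimL W=\dimL(W\cap\Ker S)+\dimL\overline{SW}.
\end{equation}

\subsection{Smoothing operators}

We call $S\in\EndL$ \emph{smoothing} if it is bounded from $H^{-k}$ to $H^k$ for every $k$. An example is $g(D)$, for a rapidly decreasing Borel function $g$.

\begin{lem}\label{smoothing}
A smoothing operator $S$ has a leafwise continuous kernel, with
\begin{equation}\label{sup}
\big|[S](x,y)\big|\le C\,\big\|(1+D^2)^nS(1+D^2)^n\big\|.
\end{equation}
If the sections in its range are supported in a fixed compact subset of $X$, then $S$ is trace class and $\trL S=\int_X\tr[S](x,x)\,d\mu(x)$.
\end{lem}

\begin{proof}
Put $J=(1+D^2)^{-n}$. By (B) we can write $(Js)(x)=j_x^*s$, where the maps $j_x:E_x\to L^2(L_x;E)$ are bounded uniformly in $x$ and continuous along the leaves. We have $S=JS'J$ with $S'$ bounded, so $[S](x,y)=j_x^*S'j_y$. This proves the first assertion.

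Let $\psi\in C_c^\infty(X;\R)$ equal $1$ on the given compact set. Since $[J\psi](\cdot,x)=\psi(x)j_x$, the operator $J\psi$ is Hilbert--Schmidt by \eqref{HS}. As $J^{-1}$ is a differential operator, it preserves supports. Hence $J^{-1}S=(J\psi)^*(J^{-2}S)$ is Hilbert--Schmidt and $S=(J\psi)^*(J^{-1}S)$ is trace class. Finally $[J^{-1}S](\cdot,x)=S'j_x$, so polarizing \eqref{HS} gives $\trL S=\int\psi(x)\tr(j_x^*S'j_x)\,d\mu(x)$.
\end{proof}

The lemma holds on $Y$ with the same proof. Let $m(I)=\trL\one_I(A)$ be the spectral measure of $A$. For every rapidly decreasing Borel function $g$ we get the first of the relations
\begin{equation}\label{m}
\int_Y\tr[g(A)](y,y)\,d\mu_Y(y)=\int_\R g\,dm,\qquad\qquad \int_\R(1+\lambda^2)^{-2n}\,dm(\lambda)<\infty .
\end{equation}
The second follows from \eqref{sup} on taking $g(\lambda)=\one_{[-k,k]}(\lambda)(1+\lambda^2)^{-2n}$ and letting $k\to\infty$.

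\subsection{The Calder\'on formula}

The next lemma is a self--adjoint form of Calder\'on's formula for the index, which Atiyah \cite{At} used for von Neumann traces. In this form only one remainder has to be computed.

\begin{lem}\label{calderon}
Let $T$ be a measurable family of odd self--adjoint operators. Suppose that $Q=Q^*\in\EndL$ maps into the domain of $T$ and that $TQ=1-R$ with $R$ trace class. Then $\dimL\Ker T<\infty$ and
$$\dimL\Ker T^+-\dimL\Ker T^-=\operatorname{Re}\strL R .$$
\end{lem}

\begin{proof}
Let $P$ be the projection onto $\Ker T$. Then $P=PR$, so $P$ is trace class. The projections $P_k=\one_{[1/k,k]}(|T|)$ are even and increase to $1-P$. On the range of $P_k$ the operator $T_k=TP_k$ is bounded, invertible and odd. Put $R_k=P_kRP_k$. Then $R_kT_k=T_k-T_kQT_k$ is self--adjoint, so $R_k^*=T_k^{-1}R_kT_k$. Conjugation by an odd operator changes the sign of the supertrace. Therefore $\overline{\strL R_k}=-\strL R_k$, that is, $\operatorname{Re}\strL(P_kR)=0$. Letting $k\to\infty$ we obtain $\operatorname{Re}\strL R=\operatorname{Re}\strL(PR)=\strL P$.
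\end{proof}

\section{Analysis of the Dirac operator}\label{dirac}

\subsection{Extended solutions}

Fix $u>0$ and a smooth, odd, nondecreasing function $\theta$ on $\R$, with $\theta=0$ on $[-4,4]$ and $\theta(r)=r$ for $r\ge5$. We also regard $\theta=\theta(r)$ as a function on $X$.

\begin{dfn}[\cite{Ant}]
On each leaf, $\Ext(D^\pm)$ is the space of solutions of $D^\pm s=0$ such that $e^{-\delta\theta}s\in L^2$ for all $\delta>0$. Its $\Lambda$--dimension is that of its closure in $e^{u\theta}L^2$. Equivalently,
$$\dimL\Ext(D^\pm)=\dimL\overline{e^{-u\theta}\Ext(D^\pm)},$$
with the closure taken in $L^2$. We put $\indL(D^+)=\dimL\Ker_{L^2}(D^+)-\dimL\Ker_{L^2}(D^-)$.
\end{dfn}

By \eqref{rank}, multiplication by a bounded positive function preserves the dimension of closures. So $\dimL\Ext(D^\pm)$ depends neither on $u$ nor on the values of $\theta$ on a compact set.

\subsection{Perturbation by the sign of the boundary operator}

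Choose $\varepsilon\in\{1,-1\}$, and let $\sigma(\lambda)=\sgn\lambda$ for $\lambda\ne0$ and $\sigma(0)=\varepsilon$. Define
$$T=D+V,\qquad V=u\,\theta'(r)\,\Omega\,\sigma(A).$$
The operator $V$ belongs to $\EndL$, is odd and self--adjoint, and lives on $\{r\ge4\}$. So $T$ is odd and self--adjoint on $H^1$. It is measurable, because its resolvent far from the real axis is a Neumann series in $V$ and the resolvent of $D$.

For each leaf, the spectral theorem identifies $L^2(\partial L;F)$ with the $L^2$ space of a measure space on which $A$ is multiplication by a real function $\lambda$. We shall compute in this representation. On the cylinder $T$ becomes the family of ordinary differential operators
\begin{equation}\label{ode}
T_\lambda=c\,\partial_r+\sigma(\lambda)\,\Phi_\lambda'(r)\,\Omega,\qquad \Phi_\lambda(r)=|\lambda|r+u\,\theta(r).
\end{equation}

\begin{prop}\label{kernel}
The following equality holds in $[0,\infty]$:
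$$\dimL\Ker T^\pm=\begin{cases}\dimL\Ext(D^\pm)&\text{if }\varepsilon=\pm1,\\ \dimL\Ker_{L^2}(D^\pm)&\text{if }\varepsilon=\mp1.\end{cases}$$
\end{prop}

\begin{proof}
Let $D^\pm s=0$ and $T^\pm v=0$, with $s$ and $v$ square integrable on every $\partial L\times[0,k]$. Since $C_c^\infty(\partial L;F)$ is a core for $A$, we may test these equations against products of a function of $r$ and a vector of bounded spectral support. They then become ordinary differential equations, and for $r\geq0$ we find
\begin{equation}\label{sol}
s(r)=e^{\mp\lambda r}a,\qquad v(r)=e^{\mp\sigma(\lambda)\Phi_\lambda(r)}b,
\end{equation}
with measurable coefficients $a,b$ independent of $r$.

If $v\in L^2$, then $b$ vanishes where $\sigma(\lambda)=\mp1$. In other words $\sigma(A)v=\pm v$ on the cylinder. On any section with this last property, $T^\pm$ acts as $D^\pm\pm u\theta'=e^{-u\theta}D^\pm e^{u\theta}$. Consequently
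$$\Ker T^\pm=e^{-u\theta}N,\qquad N=\{s\in e^{u\theta}L^2:\ D^\pm s=0,\ a=0\text{ where }\sigma(\lambda)=\mp1\}.$$

Suppose $\varepsilon=\pm1$. The condition in $N$ is then that $a$ be supported in $\{\pm\lambda\ge0\}$. Every extended solution satisfies it, by \eqref{sol}. Conversely it makes $\|s(r)\|$ nonincreasing, so that $s$ is an extended solution. Thus $N=\Ext(D^\pm)$.

Suppose $\varepsilon=\mp1$. Now the condition is that $a$ be supported in $\{\pm\lambda>0\}$, and every $L^2$ solution satisfies it. So $\Ker T^\pm$ contains $W=\overline{e^{-u\theta}\Ker_{L^2}(D^\pm)}$, which has the same dimension as $\Ker_{L^2}(D^\pm)$. For the opposite inequality we discard a small spectral interval, as in \cite{Vai,Ant}. Let $I_\delta=\{\lambda:0<\pm\lambda<\delta\}$ and
$$(\Pi_\delta v)(r)=\one_{(0,1)}(r)\,\one_{I_\delta}(A)\int_0^1v(r')\,dr' .$$
This is a projection on $L^2(L;E^\pm)$, of trace $m(I_\delta)$ by \eqref{HS}. If $s\in N$ and $\Pi_\delta(e^{-u\theta}s)=0$, then $a$ is supported in $\{\pm\lambda\ge\delta\}$. Such an $s$ decays exponentially and lies in $L^2$. Hence $\Ker T^\pm\cap\Ker\Pi_\delta\subset W$, and \eqref{rank} gives
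$$\dimL\Ker T^\pm\le\dimL W+m(I_\delta).$$
As $\delta\downarrow0$ the sets $I_\delta$ decrease to the empty set, so $m(I_\delta)\to0$ by \eqref{m}.
\end{proof}

\section{Finite propagation speed and the parametrix}\label{par}

\subsection{The inverse on the cylinder}

The formula defining $V$ makes sense on the whole of $\partial L\times\R$, where it is supported in $\{|r|\ge4\}$. Let $G$ be the operator on $\partial L\times\R$ given, in the spectral representation of $A$, by the kernels
\begin{equation}\label{G}
G_\lambda(r,r')=\tfrac12\big(\sigma(\lambda)\,\Omega-\sgn(r-r')\,c\big)\,e^{-|\Phi_\lambda(r)-\Phi_\lambda(r')|}.
\end{equation}
These are Borel in $(\lambda,r,r')$, so $G$ depends measurably on the leaf.

\begin{lem}\label{inverse}
The operator $G$ is self--adjoint and bounded on $H^k$ for every $k\in\mathbb Z$. It maps $L^2$ into $H^1$, and $(\Dc+V)G=1$.
\end{lem}

\begin{proof}
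We have $G_\lambda(r',r)^*=G_\lambda(r,r')$. By \eqref{matrices} and \eqref{ode}, $T_\lambda$ annihilates $G_\lambda(\cdot,r')$ away from $r'$. At $r'$ the kernel jumps by $-c=c^{-1}$. Hence $T_\lambda G_\lambda=1$.

Since $\theta(r)-r$ is bounded, $|G_\lambda(r,r')|\le Ce^{-(|\lambda|+u)|r-r'|}$. By Young's inequality $G$ and $AG$ are bounded on $L^2$, and by the equation so is $\partial_rG$. Thus $G$ maps into $H^1$, and $\Dc G=1-VG$. The operator $V$ is bounded on every $H^k$, because $\sigma(A)$ and $\Omega$ commute with $\Dc^2=A^2-\partial_r^2$ and $\theta'$ has bounded derivatives. By induction $G$ is bounded on $H^k$ for $k\ge0$, and by duality for $k<0$.
\end{proof}

\subsection{The parametrix}

\begin{dfn}
A function $f$ is \emph{admissible} if $f(0)=1$ and $f(x)=\int\hat f(\tau)e^{i\tau x}d\tau$, with $\hat f$ smooth, real, even and supported in $[-1,1]$.
\end{dfn}

Fix such an $f$ and put
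$$q(x)=\frac{1-f(x)}{x}=\int_0^1\Big(\int_{|\tau'|>\tau}\hat f(\tau')\,d\tau'\Big)\sin(\tau x)\,d\tau .$$
Let $\chi(r)$ be smooth and real, with $\chi=0$ for $r\le1$ and $\chi=1$ for $r\ge2$. An operator on $\partial L\times\R$ that is cut off on both sides by $\chi$ or $\chi'$ is regarded as an operator on $L$.

Let $g$ be $f$ or $q$. Then $g$ is a superposition of the functions $e^{i\tau x}$ with $|\tau|\le1$. By (A), the operators $g(D)$ and $g(\Dc)$ enlarge supports by at most $1$, and they agree on sections supported in $\{r>1\}$. So $g(D)-\chi g(\Dc)\chi$ kills the sections supported in $\{r\ge3\}$. Since this operator is self--adjoint,
\begin{equation}\label{support}
\text{the range of } g(D)-\chi g(\Dc)\chi \text{ is supported in } X_3 .
\end{equation}

\begin{prop}\label{parametrix}
The self--adjoint operator $Q=q(D)-\chi q(\Dc)\chi+\chi G\chi\in\EndL$ maps into $H^1$ and satisfies $TQ=1-R$, where
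\begin{equation}\label{R}
R=f(D)-\chi f(\Dc)\chi-c\,\chi' f(\Dc)\,G\chi .
\end{equation}
The operator $R$ is smoothing, with range supported in $X_3$. In particular it is trace class.
\end{prop}

\begin{proof}
The functions $q(x)$ and $xq(x)$ are bounded, so $Q$ maps into $H^1$. By \eqref{support}, $V$ vanishes on the range of $q(D)-\chi q(\Dc)\chi$. Using $[D,\chi]=c\chi'$ and Lemma \ref{inverse} we get
\begin{align*}
T\big(q(D)-\chi q(\Dc)\chi\big)&=1-f(D)-\chi^2+\chi f(\Dc)\chi-c\,\chi'q(\Dc)\chi,\\
T\chi G\chi&=\chi^2+c\,\chi'G\chi .
\end{align*}
The supports of $\chi'$ and $\theta'$ are at distance at least $2$, so $\chi'q(\Dc)V=0$. Therefore
$$\chi'q(\Dc)=\chi'q(\Dc)(\Dc+V)G=\chi'\big(1-f(\Dc)\big)G .$$
Substituting this and adding the two lines gives \eqref{R}. The operators $f(D)$ and $f(\Dc)$ are smoothing, while $\chi$, $c\chi'$ and $G$ are bounded on all Sobolev spaces. So $R$ is smoothing. The statement on its range follows from \eqref{support}, and Lemma \ref{smoothing} applies.
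\end{proof}

\subsection{The trace of the remainder}

For a bounded, continuous, even function $g$ define
\begin{equation}\label{sharp}
g^\sharp(\lambda)=\frac1\pi\int_\R g\big(\lambda\sqrt{1+w^2}\,\big)\,\frac{dw}{1+w^2}.
\end{equation}
This is an average of values of $g$. Hence $g^\sharp(0)=g(0)$ and $|g^\sharp(\lambda)|\le\sup_{|x|\ge|\lambda|}|g(x)|$.

\begin{prop}\label{trace}
$\displaystyle\ \strL R=\int_{X_1}\str[f(D)](x,x)\,d\mu(x)+\frac12\int_\R\sigma f^\sharp\,dm .$
\end{prop}

\begin{proof}
By Lemma \ref{smoothing} we must integrate the pointwise supertraces of the three terms in \eqref{R}. Since $f$ is even and $\Dc^2=A^2-\partial_r^2$, the operator $f(\Dc)$ acts in the same way on the two copies of $F$. It is convolution in $r$ with the function $k_\lambda$ determined by
\begin{equation}\label{k}
\int_\R k_\lambda(\rho)\,e^{-i\omega\rho}\,d\rho=f\big(\sqrt{\lambda^2+\omega^2}\,\big).
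\end{equation}
So the supertrace of the second term vanishes everywhere, and that of $f(D)$ vanishes for $r>1$. This accounts for the integral over $X_1$.

Consider the third term. The function $k_\lambda(\rho)$ is Schwartz in $(\lambda,\rho)$ and even in $\rho$, and by (A) it vanishes for $|\rho|>1$. For $r,r'\in[0,3]$, the kernel of $f(\Dc)G$ therefore involves \eqref{G} only where $\theta=0$. It equals $K_\lambda(r-r')$, with
$$K_\lambda(\rho)=\frac12\int_\R k_\lambda(\rho-\rho')\big(\sigma(\lambda)\,\Omega-\sgn(\rho')\,c\big)e^{-|\lambda\rho'|}\,d\rho' .$$
Both $K_\lambda$ and $\partial_\rho K_\lambda$ decrease rapidly in $\lambda$, uniformly in $\rho$. By Lemma \ref{smoothing} on $Y$, the function $[K_A(r-r')](y,y')$ is then leafwise continuous in all its variables. So it is the continuous kernel of $f(\Dc)G$ in this region.

The $2\times2$ matrices $\gamma c\,\Omega$ and $\gamma c^2$ have traces $-2$ and $0$. Hence
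$$\tr\big(\gamma c\,K_\lambda(0)\big)=-\sigma(\lambda)\int_\R k_\lambda(\rho)\,e^{-|\lambda\rho|}\,d\rho=-\sigma(\lambda)f^\sharp(\lambda).$$
For the last equality, insert $e^{-|\lambda\rho|}=\frac1\pi\int e^{-i\lambda\rho w}(1+w^2)^{-1}dw$ and use \eqref{k}. By \eqref{m}, the term $-c\chi'f(\Dc)G\chi$ contributes
$$\int_1^2\chi'\chi\,dr\,\int_\R\sigma f^\sharp\,dm=\frac12\int_\R\sigma f^\sharp\,dm,$$
as claimed.
\end{proof}

\section{The eta invariant}\label{eta}

Ramachandran's invariant $\eta_\Lambda(A)$ is the value at $z=0$ of
\begin{equation}\label{etadef}
\frac1{\Gamma(\frac{z+1}2)}\Big(\int_0^1+\int_1^\infty\Big)\,t^{\frac{z-1}2}\,\trL(Ae^{-tA^2})\,dt .
\end{equation}
The first integral is continued analytically from $\operatorname{Re}z\gg0$, and the second is evaluated directly. We do not assume that this value exists. As in \cite{APS}, its existence will follow from the index computation. Put $g_t(x)=e^{-tx^2}$ and, with $\sgn0=0$,
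$$\eta_t=\int_\R\sgn(\lambda)\,g_t^\sharp(\lambda)\,dm(\lambda).$$

\begin{lem}\label{etalemma}
For $t>0$ we have the absolutely convergent integral
$$\eta_t=\frac1{\sqrt\pi}\int_t^\infty\tau^{-1/2}\,\trL(Ae^{-\tau A^2})\,d\tau .$$
If $\eta_t=\ell+O(t)$ as $t\downarrow0$ for some number $\ell$, then $\eta_\Lambda(A)$ exists and equals $\ell$.
\end{lem}

\begin{proof}
Let $\lambda\ne0$. Differentiating \eqref{sharp} in $t$ leaves a Gaussian integral, and
$$-\partial_t\,g_t^\sharp(\lambda)=(\pi t)^{-1/2}\,|\lambda|\,e^{-t\lambda^2},\qquad 0\le g_t^\sharp(\lambda)\le e^{-t\lambda^2}.$$
Integrate from $t$ to $\infty$, and then against $\sgn(\lambda)\,dm(\lambda)$. Fubini's theorem applies because $e^{-t\lambda^2}$ is $m$--integrable. This gives the first assertion.

For $\operatorname{Re}z\gg0$, integration by parts turns the first integral in \eqref{etadef} into
$$-\sqrt\pi\int_0^1t^{z/2}\,\partial_t\eta_t\,dt=\sqrt\pi\Big(\ell-\eta_1+\frac z2\int_0^1t^{z/2-1}(\eta_t-\ell)\,dt\Big).$$
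The right side is holomorphic for $\operatorname{Re}z>-2$, with value $\sqrt\pi(\ell-\eta_1)$ at $z=0$. At the same point the second integral is $\sqrt\pi\,\eta_1$, and $\Gamma(1/2)=\sqrt\pi$.
\end{proof}

\section{The index formula}\label{index}

We first obtain an exact identity of McKean--Singer type. Write $h_\Lambda=\dimL\Ker A=m(\{0\})$.

\begin{prop}\label{exact}
The $\Lambda$--dimensions of $\Ker_{L^2}(D^\pm)$ and $\Ext(D^\pm)$ are finite, and $h^+_\Lambda+h^-_\Lambda=h_\Lambda$. For every admissible $f$,
\begin{equation}\label{MS}
\indL(D^+)+\frac{h^+_\Lambda-h^-_\Lambda}2=\int_{X_1}\str[f(D)](x,x)\,d\mu(x)+\frac12\int_\R\sgn(\lambda)f^\sharp(\lambda)\,dm(\lambda).
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{parametrix}, Lemma \ref{calderon} applies to $T$ for both values of $\varepsilon$. Finiteness then follows from Proposition \ref{kernel}. Denote the right side of \eqref{MS}, a real number, by $M(f)$. Since $f^\sharp(0)=1$, Proposition \ref{trace} says that $\strL R=M(f)+\varepsilon h_\Lambda/2$. Taking $\varepsilon=1$ and $\varepsilon=-1$, and using Proposition \ref{kernel} again, we find
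\begin{equation}\label{two}
\indL(D^+)+h^+_\Lambda=M(f)+\tfrac12h_\Lambda,\qquad \indL(D^+)-h^-_\Lambda=M(f)-\tfrac12h_\Lambda .
\end{equation}
The two assertions are the difference and the mean of these equations.
\end{proof}

\begin{thm}\label{main}
The $L^2$ kernels and the spaces of extended solutions of $D^\pm$ have finite $\Lambda$--dimension, the eta invariant of $D^{\mathcal F_\partial}$ exists, and
$$\indL(D^+)=\AS+\tfrac12\big[\eta_{\Lambda}(D^{\mathcal F_\partial})-h^+_\Lambda+h^-_\Lambda\big].$$
\end{thm}

\begin{proof}
We apply \eqref{MS} to a truncation of the Gaussian $g_t$, for which $\hat g_t(\tau)=(4\pi t)^{-1/2}e^{-\tau^2/4t}$. Let $\beta\ge0$ be smooth, even, supported in $[-1,1]$ and equal to $1$ near $0$. Define an admissible function $f_t$ by $\hat f_t=a_t\beta\hat g_t$, where $a_t^{-1}=\int\beta\hat g_t$. As $t\downarrow0$, the number $a_t-1$ is exponentially small in $1/t$. So is the $L^1$ norm of each derivative of
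$$\hat f_t-\hat g_t=(a_t-1)\beta\hat g_t-(1-\beta)\hat g_t .$$
In particular
$$\sup_{x\in\R}\,(1+x^2)^{2n}\,|f_t(x)-g_t(x)|=O(t).$$
By \eqref{sup}, the kernels of $f_t(D)$ and $e^{-tD^2}$ differ by $O(t)$, uniformly. By \eqref{sharp} and \eqref{m}, $\int|f_t^\sharp-g_t^\sharp|\,dm=O(t)$. Since $\mu(X_1)<\infty$, formula \eqref{MS} and the local index theorem (C) give
$$\indL(D^+)+\frac{h^+_\Lambda-h^-_\Lambda}2=\AS+\frac12\,\eta_t+O(t).$$
The left side does not depend on $t$. Hence $\eta_t=\ell+O(t)$ for a constant $\ell$, and $\ell=\eta_\Lambda(A)$ by Lemma \ref{etalemma}.
\end{proof}

\section{Comparison with the earlier proofs}\label{comp}

The same limit in the second equation of \eqref{two} gives
$$\dimL\Ker_{L^2}(D^+)-\dimL\Ext(D^-)=\AS+\tfrac12\big[\eta_\Lambda(A)-h_\Lambda\big].$$
With our orientation, the right side is the one in Ramachandran's formula \cite{Rama}. To reach Theorem \ref{main} through that formula one has to set up the leafwise boundary value problem, prove its regularity and self--adjointness, and analyse its heat operator. A comparison of dimensions like Proposition \ref{kernel} is still needed afterwards. Here Lemma \ref{calderon} and section \ref{par} take the place of the boundary value problem.

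The proof in \cite{Ant} has four main analytic steps, and none of them is needed above.
\begin{enumerate}
\item It establishes the Breuer--Fredholm property through a splitting principle for the $\Lambda$--essential spectrum, and proves separately that the $L^2$ kernel is finite. Here all the dimensions are finite because $P=PR$ in Lemma \ref{calderon}.
\item It derives propagation and heat kernel estimates for a nonlocal operator, and controls the heat trace for large time and far along the cylinder. Here the wave and heat equations are used only for differential operators, and the remainder has range supported in $X_3$.
\item It studies eta invariants of perturbed boundary operators, starting from the Bismut--Freed regularity theorem. Here only the eta invariant of $A$ occurs, and its existence is a consequence of \eqref{MS}.
\item It lets the two perturbation parameters tend to zero in every term of the formula. Here $u$ is fixed, and all that remains of this step is the limit $m(I_\delta)\to0$ in Proposition \ref{kernel}.
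\end{enumerate}
The identity $h^+_\Lambda+h^-_\Lambda=h_\Lambda$, which \cite{Ant} deduces from Ramachandran's theorem, was obtained directly in Proposition \ref{exact}.

\end{document}
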